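\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\partial}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\begin{center}
{\Large\bf A SHORT ANALYSIS OF THE ANOMALY FLOW\\[4pt] ON UNIMODULAR LIE GROUPS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{abstract}
{\small Phong, Picard, and Zhang determined the Anomaly flow on $3$-dimensional unimodular complex Lie groups, for every connection on the Yano-Gauduchon line, and described its stationary points and long-time behavior. We give a short, self-contained proof of their results. It expresses the flow through one Hermitian form on the Lie algebra, and reduces the dynamics on all four groups to one system of three scalar equations. It also corrects the original statement in three places. In particular, the stationary metric on $SL(2,\C)$ is unique only up to automorphisms.}
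\end{abstract}

\section{Introduction}

The Anomaly flow was introduced by Phong, Picard, and Zhang \cite{PPZ1,PPZ2} as a way of solving the Hull-Strominger system \cite{H,S} of heterotic string theory. Unimodular complex Lie groups are a basic test case. Fei and Yau \cite{FeY} had found invariant solutions of the system on these groups, using connections on the Yano-Gauduchon line \cite{G} other than the Chern connection, and the corresponding flow was analyzed in \cite{PPZ3}. We refer to \cite{PPZ4,Pi} for surveys, and to \cite{FP,Pu1,Pu2,PU} for later work on nilpotent and almost abelian groups.

\medskip
The analysis in \cite{PPZ3} proceeds through the components of the curvature, and then through the components of the flow on each group. Our purpose is to show that both computations can be avoided. We begin with the statements.

\medskip
Let $X$ be a complex Lie group of dimension $3$, and $\g$ its Lie algebra of left-invariant holomorphic vector fields. Choose a basis $\{e_a\}$ of $\g$, with dual basis $\{e^a\}$ and brackets $[e_a,e_b]=c^d{}_{ab}e_d$, and put $\Omega=e^1\wedge e^2\wedge e^3$. All metrics $\omega=ig_{\bar ab}\,e^b\wedge\bar e^a$ will be left-invariant, so that
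\[
\|\Omega\|^2=i\Omega\wedge\bar\Omega\,\Big(\frac{\omega^3}{3!}\Big)^{-1}=\frac1{\det g}
\]
is constant on $X$. The Anomaly flow with trivial gauge bundle is
\begin{equation}\label{flow}
\p_t(\|\Omega\|\,\omega^2)=i\p\bar\p\omega-\frac{\alpha'}4\Tr(Rm\wedge Rm),
\end{equation}
where $Rm$ is the curvature of the connection $\nabla^{(\kappa)}$ on $T^{1,0}X$ defined in (\ref{line}). Set
\[
\tau=2\kappa^2(2\kappa-1),\qquad \beta=\frac{\alpha'\tau}4 .
\]

\begin{theorem}\label{Main1}
The flow {\rm(\ref{flow})} is equivalent to the system
\begin{equation}\label{ode}
\p_tg_{\bar ab}=\frac1{2\|\Omega\|}\,g^{d\bar p}\Big(g_{\bar is}\,\overline{c^i{}_{ap}}\,c^s{}_{bd}
-\frac{\alpha'\tau}4\,g_{\bar\ell i}\,g^{n\bar j}\,\overline{c^m{}_{ap}}\;\overline{c^\ell{}_{mj}}\,c^i{}_{sn}\,c^s{}_{bd}\Big).
\end{equation}
\end{theorem}

Up to isomorphism there are four unimodular complex Lie algebras of dimension $3$ (see \cite{FeY}). We use the same bases as \cite{PPZ3}:
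\begin{equation}\label{table}
\begin{array}{l|ccc}
 & w_1=[e_2,e_3] & w_2=[e_3,e_1] & w_3=[e_1,e_2]\\ \hline
\text{Abelian} & 0&0&0\\
\text{nilpotent} & 0&0&e_3\\
\text{solvable} & e_2&e_1&0\\
SL(2,\C) & e_1&e_2&e_3
\end{array}
\end{equation}
Convergence always means convergence to a positive definite metric. As in \cite{PPZ3}, a stationary metric is {\it asymptotically unstable} if each of its neighborhoods contains an initial metric whose forward solution does not converge to it.

\begin{theorem}\label{Main2}
Let $\beta>0$.

{\rm(a)} In the Abelian case, every metric is stationary.

{\rm(b)} In the nilpotent case, no metric is stationary and no solution converges. A solution which is diagonal at $t=0$ exists and is diagonal for all $t\ge0$. Its eigenvalue $g_{\bar33}$ is constant, and $g_{\bar11}$, $g_{\bar22}$ increase to $+\infty$ with constant speeds.

{\rm(c)} In the solvable case, a metric is stationary if and only if
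\begin{equation}\label{solvstat}
g_{\bar12}=0,\qquad \beta g^{3\bar3}=1,
\end{equation}
and every stationary metric is asymptotically unstable. The flow preserves the condition $g_{\bar12}=0$. Every solution satisfying this condition exists for all $t\le0$ and converges to a stationary metric as $t\to-\infty$. It converges in forward time only if it is stationary.

{\rm(d)} On $SL(2,\C)$, the metric $g_{\bar ab}=2\beta\,\delta_{ab}$ is the only diagonal stationary metric, and the only stationary metric up to automorphisms of $\g$. More precisely, the stationary metrics are the matrices
\begin{equation}\label{orbit}
g=2\beta\,O^*O,\qquad O\in SO(3,\C).
\end{equation}
At each of them, the linearized flow has the positive eigenvalue $\sqrt{2\beta}$ and the negative eigenvalue $-\sqrt{\beta/2}$, and the flow is asymptotically unstable.
\end{theorem}

These are Theorems 1 and 2 of \cite{PPZ3}, which we quote in its arXiv version, with three necessary changes of wording. In (b), the constant eigenvalue is called there the lowest one. This is true for large $t$, but need not be true initially. In (c), no direction of time is stated there, and the convergence proved there is also for $t\to-\infty$. In (d), uniqueness is asserted there without reference to automorphisms. In that form it is false, and (\ref{example}) below is an explicit counterexample.

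\medskip
The proof is organized around the Hermitian form $q(v)=|v|^2-\beta|\ad v|^2$ on $\g$, in terms of which the flow reads
\[
2\,\p_t\big(\|\Omega\|\,|u\wedge v|^2\big)=q([u,v]).
\]
Theorem \ref{Main1} follows by adding two instances of this identity, and Theorem \ref{Main2} from its diagonal form $2\dot x_i=q(w_i)$.

Several ingredients come from earlier work. The formula for $\Tr(Rm\wedge Rm)$ and the resulting criterion for stationarity are due to Fei and Yau \cite{FeY}. They also wrote the connection in terms of $\ad$, expanded in powers of the connection form, and applied the criterion to the four groups. We follow their expansion, but replace the index identities used in \cite{FeY,PPZ3} by the graded symmetry of the trace, a device familiar from Chern-Simons theory \cite{CS}. The passage from $(2,2)$-forms to metrics is a special case of \cite[Theorem 1]{PPZ2}, and is proved here directly. The reduction to diagonal metrics is modeled on Milnor's frames \cite{M} and their use for the Ricci flow \cite{IJ}. For $SL(2,\C)$ it amounts to Takagi's factorization \cite{T}, whose standard proof we include. The proofs assume nothing from these papers.

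\medskip
In \S2 we evaluate the right hand side of (\ref{flow}). The identity above is derived in \S3.1, and the two theorems are deduced from it in \S3.2 and \S3.3.

\section{Unitary connections on Lie groups and their curvature}

We write $\langle v,w\rangle=g_{\bar ab}\,\overline{v^a}\,w^b$, and denote by $*$ the adjoint for this inner product. Products of matrix-valued forms are wedge products.

\subsection{The Yano-Gauduchon line}

Let $\nabla^C$ be the Chern connection and $T$ its torsion. For $u$ of type $(1,0)$, let $T_u=T(u,\cdot)$, an endomorphism of $T^{1,0}X$. The Yano-Gauduchon line consists of the connections
\begin{equation}\label{line}
\nabla^{(\kappa)}_u=\nabla^C_u-\kappa\,T_u,\qquad
\nabla^{(\kappa)}_{\bar u}=\nabla^C_{\bar u}+\kappa\,T_u^*,\qquad \kappa\in{\bf R}.
\end{equation}
Introduce the matrix-valued $1$-forms
\[
\theta=e^a\otimes\ad e_a,\qquad \eta=-\bar e^a\otimes(\ad e_a)^* .
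\]

\begin{lemma}\label{connection}
In the frame $\{e_a\}$ we have $\nabla^{(\kappa)}=d+\kappa(\theta+\eta)$. Moreover $d\theta=-\theta^2$ and $d\eta=-\eta^2$.
\end{lemma}

\noindent{\it Proof.} The frame is holomorphic and $g_{\bar ab}$ is constant on $X$, so $\nabla^C=d$. Hence $T(u,v)=-[u,v]$ for $u,v\in\g$, which gives the first claim. The forms $de^a$ are of type $(2,0)$, and
\begin{equation}\label{MC}
de^a(u,v)=-e^a([u,v]).
\end{equation}
Thus $d\theta(u,v)=-\ad[u,v]=-[\ad u,\ad v]=-\theta^2(u,v)$. Taking adjoints gives $d\eta(\bar u,\bar v)=(\ad[u,v])^*=-[(\ad u)^*,(\ad v)^*]=-\eta^2(\bar u,\bar v)$. Q.E.D.

\subsection{Evaluation of the anomaly term}

Define a Hermitian form on $\g$, depending on the metric, by
\begin{equation}\label{q}
q(v,w)=\langle v,w\rangle-\beta\Tr\big((\ad v)^*\ad w\big)
=\langle v,w\rangle-\beta\,g^{n\bar j}\big\langle[v,e_j],[w,e_n]\big\rangle ,
\end{equation}
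and write $q(v)=q(v,v)$ and $q_{\bar ab}=q(e_a,e_b)$.

\begin{lemma}\label{anomaly}
For every left-invariant metric,
\[
i\p\bar\p\omega-\frac{\alpha'}4\Tr(Rm\wedge Rm)=q_{\bar ab}\,de^b\wedge d\bar e^a .
\]
\end{lemma}

\noindent{\it Proof.} Put $\sigma=\theta+\eta$. By Lemma \ref{connection},
\[
Rm=\kappa\,d\sigma+\kappa^2\sigma^2=-\kappa(\theta^2+\eta^2)+\kappa^2\sigma^2 .
\]
The trace of a product of four $1$-forms changes sign when the last factor is moved to the front. Hence $\Tr\theta^4=\Tr\eta^4=\Tr\sigma^4=0$ and $\Tr(\theta^2\eta\theta)=-\Tr(\theta^3\eta)$. It follows that $\Tr(\theta^2\sigma^2)=\Tr(\theta^2\eta^2)$ and, exchanging $\theta$ and $\eta$, that $\Tr(\eta^2\sigma^2)=\Tr(\theta^2\eta^2)$. Therefore
\begin{align*}
\Tr(Rm\wedge Rm)&=(2\kappa^2-4\kappa^3)\Tr(\theta^2\eta^2)=-\tau\Tr(d\theta\wedge d\eta)\\
&=\tau\Tr\big((\ad e_a)^*\ad e_b\big)\,de^b\wedge d\bar e^a .
\end{align*}
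Since the $e^a$ are holomorphic, we also have $i\p\bar\p\omega=g_{\bar ab}\,de^b\wedge d\bar e^a$. Q.E.D.

\section{Stationary points and long-time behavior}

\subsection{The flow on bivectors and the Hull-Strominger system}

The metric induces a norm on $\Lambda^2\g$, with $|u\wedge v|^2=|u|^2|v|^2-|\langle u,v\rangle|^2$.

\begin{lemma}\label{bivector}
The flow {\rm(\ref{flow})} is equivalent to the following equality of Hermitian forms on $\Lambda^2\g$:
\begin{equation}\label{key}
2\,\p_t\big(\|\Omega\|\,|u\wedge v|^2\big)=q([u,v]),\qquad u,v\in\g .
\end{equation}
In particular, a metric is stationary if and only if $q$ restricts to zero on $[\g,\g]$.
\end{lemma}

\noindent{\it Proof.} A left-invariant $(2,2)$-form is a sesquilinear form on $\Lambda^2\g$. In dimension $3$ every bivector is of the form $u\wedge v$, so by polarization such a form is determined by its values on the quadruples $(u,v,\bar u,\bar v)$. In an orthonormal coframe $\omega^2=2\sum_{a<b}f^a\wedge f^b\wedge\bar f^a\wedge\bar f^b$, so the value of $\omega^2$ is $2|u\wedge v|^2$. By Lemma \ref{anomaly} and (\ref{MC}), the value of the right hand side of (\ref{flow}) is $q([u,v])$. Q.E.D.

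\medskip
When $X$ is unimodular, all left-invariant metrics satisfy $d\omega^2=0$ \cite{AG}, so the stationary metrics are the invariant solutions of the Hull-Strominger system with flat gauge bundle. We shall not need this interpretation.

\subsection{Proof of Theorem \ref{Main1}}

Consider any path of metrics. Fix a time and a basis $f_1,f_2,f_3$ of $\g$ which is orthonormal at that time, and put $\mu_a=\p_t|f_a|^2$. The derivative of the determinant at the identity is the trace, so $\p_t|f_1\wedge f_2|^2=\mu_1+\mu_2$ and $2\,\p_t\log\|\Omega\|=-(\mu_1+\mu_2+\mu_3)$. Thus
\begin{align*}
2\,\p_t\big(\|\Omega\|\,|f_1\wedge f_2|^2\big)&=\|\Omega\|\,(\mu_1+\mu_2-\mu_3),\\
2\,\p_t\big(\|\Omega\|\,|f_1\wedge f_3|^2\big)&=\|\Omega\|\,(\mu_1-\mu_2+\mu_3).
\end{align*}
The sum is $2\|\Omega\|\mu_1$, and $f_1$ can be any unit vector. So the left hand side of (\ref{key}), which is linear in $\p_tg$, determines $\p_tg$. The Hermitian forms on $\g$ and on $\Lambda^2\g$ form spaces of the same dimension, so (\ref{key}) has exactly one solution $\p_tg$, and it is given by
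\[
2\|\Omega\|\,\p_t|v|^2=\sum_j q([v,f_j]),\qquad v\in\g .
\]
After polarization, this reads
\begin{equation}\label{polarized}
2\|\Omega\|\,\p_tg_{\bar ab}=g^{d\bar p}\,q([e_a,e_p],[e_b,e_d])=g^{d\bar p}\,\overline{c^m{}_{ap}}\,c^s{}_{bd}\,q_{\bar ms}.
\end{equation}
By (\ref{q}), $q_{\bar ms}=g_{\bar ms}-\beta\,g_{\bar\ell i}\,g^{n\bar j}\,\overline{c^\ell{}_{mj}}\,c^i{}_{sn}$, and we obtain (\ref{ode}). Q.E.D.

\subsection{Proof of Theorem \ref{Main2}}

By Theorem \ref{Main1}, the flow is a smooth autonomous ODE on the open cone of metrics. Hence a solution is determined by its initial value, and the limit of a convergent solution is stationary.

Every diagonal metric can be written uniquely as
\begin{equation}\label{x}
g=\diag(x_2x_3,\;x_3x_1,\;x_1x_2),\qquad x_1,x_2,x_3>0 .
\end{equation}

\begin{lemma}\label{diagonal}
In each case of {\rm(\ref{table})}, diagonal metrics remain diagonal, and they evolve by
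\begin{equation}\label{three}
2\dot x_i=q(w_i),\qquad i=1,2,3 .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $g$ be diagonal. The nonzero $w_i$ are distinct basis vectors, so the $w_i$ are mutually orthogonal. Hence $\langle[e_a,e_j],[e_b,e_j]\rangle=0$ for $a\ne b$ and each $j$, and $q$ is diagonal by (\ref{q}). In the basis $e_2\wedge e_3$, $e_3\wedge e_1$, $e_1\wedge e_2$, the right hand side of (\ref{key}) therefore has the matrix $\diag(q(w_1),q(w_2),q(w_3))$. Since $\|\Omega\|=(x_1x_2x_3)^{-1}$, the form $\|\Omega\|\,|u\wedge v|^2$ has the matrix $\diag(x_1,x_2,x_3)$. So solutions of (\ref{three}) are solutions of the flow, and the lemma follows from uniqueness. Q.E.D.

\subsubsection{The Abelian case}

Here $[\g,\g]=0$, and (a) follows from Lemma \ref{bivector}.

\subsubsection{The nilpotent case}

The vector $e_3\in[\g,\g]$ is central, so $q(e_3)=|e_3|^2>0$ for every metric. Thus no metric is stationary, and no solution converges. For diagonal metrics, (\ref{three}) is
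\[
\dot x_1=\dot x_2=0,\qquad 2\dot x_3=x_1x_2 .
\]
So $x_3$ grows linearly for all $t\ge0$, and (b) follows from (\ref{x}).

\subsubsection{The solvable case}

Now $[\g,\g]$ is spanned by $e_1$ and $e_2$, and $\ad e_1=-e_1\otimes e^3$, $\ad e_2=e_2\otimes e^3$. Put $y=|e^3|^{-2}=1/g^{3\bar3}$. For every metric, (\ref{q}) gives
\begin{equation}\label{qsolv}
q_{\bar11}=\Big(1-\frac\beta y\Big)g_{\bar11},\qquad
q_{\bar22}=\Big(1-\frac\beta y\Big)g_{\bar22},\qquad
q_{\bar12}=\Big(1+\frac\beta y\Big)g_{\bar12}.
\end{equation}
These all vanish exactly when $y=\beta$ and $g_{\bar12}=0$, which proves (\ref{solvstat}).

Suppose that $g_{\bar12}(0)=0$. Adding a fixed combination of $e_1,e_2$ to $e_3$ changes neither the table (\ref{table}) nor $\Omega$, $e^3$, $g_{\bar12}$, or $y$. We can therefore assume that $e_3$ is initially orthogonal to $e_1$ and $e_2$. By Lemma \ref{diagonal}, the metric stays diagonal, so $g_{\bar12}$ stays zero, and
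\[
\frac{\dot x_1}{x_1}=\frac{\dot x_2}{x_2}=\frac{x_3}2\Big(1-\frac\beta y\Big),\qquad \dot x_3=0,\qquad y=x_1x_2 .
\]
Thus $x_3$ and $x_1/x_2$ are constant, and $\dot y=x_3(y-\beta)$, that is,
\[
y(t)=\beta+(y(0)-\beta)\,e^{x_3t}.
\]
The solution exists as long as $y>0$. So it exists for all $t\le0$, and converges as $t\to-\infty$ to a metric satisfying (\ref{solvstat}). In forward time, $y\to+\infty$ if $y(0)>\beta$, and $y$ reaches $0$ in finite time if $y(0)<\beta$. Finally, if $g$ is stationary and $\varepsilon>0$, then the initial metric $(1+\varepsilon)g$ has $g_{\bar12}(0)=0$ and $y(0)=(1+\varepsilon)\beta$, so its solution diverges. Hence $g$ is asymptotically unstable, and (c) is proved.

\subsubsection{The semi-simple case}

Here the bracket is the cross product on $\C^3$. Every $O\in SO(3,\C)$ preserves the cross product and $\Omega$, so by (\ref{key}) the map $g\mapsto O^*gO$ takes solutions to solutions.

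Every metric is made diagonal by one of these maps. Indeed, let $B(v,w)=v^Tw$, and let $f_1$ maximize ${\rm Re}\,B(v,v)$ on the unit sphere of $g$. If $\langle f_1,w\rangle=0$, then differentiating in the directions $w$ and $iw$ gives $B(f_1,w)=0$. Repeating this in $f_1^\perp$, we find a basis $f_1,f_2,f_3$ which is orthogonal for both $g$ and $B$. As $B$ is nondegenerate, we can rescale the $f_a$ so that $B(f_a,f_a)=1$. After changing the sign of $f_1$ if necessary, they are the columns of a matrix $O\in SO(3,\C)$, and $O^*gO$ is diagonal.

It is thus enough to consider diagonal metrics. For these, (\ref{three}) consists of the equation
\[
2\dot x_1=|e_1|^2-\beta\Big(\frac{|e_3|^2}{|e_2|^2}+\frac{|e_2|^2}{|e_3|^2}\Big)
=x_2x_3\Big(1-\frac\beta{x_2^2}-\frac\beta{x_3^2}\Big)
\]
and its cyclic permutations. The metric is stationary exactly when any two of the numbers $\beta/x_i^2$ add up to $1$. This means that all $x_i$ equal $\sqrt{2\beta}$, or $g=2\beta I$, and (\ref{orbit}) follows. At this point the linearized system is
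\[
\dot\xi_1=\sqrt{\beta/2}\;(\xi_2+\xi_3)
\]
and its cyclic permutations. It has the eigenvalue $\sqrt{2\beta}$ on the vector $(1,1,1)$, and the eigenvalue $-\sqrt{\beta/2}$ on the plane $\xi_1+\xi_2+\xi_3=0$. The diagonal metrics form an invariant submanifold, so these are also eigenvalues of the full linearization. Finally, on the invariant ray $x_1=x_2=x_3=x$ the flow is $2\dot x=x^2-2\beta$, and $x$ increases to $+\infty$ whenever $x(0)>\sqrt{2\beta}$. This gives the instability, and completes the proof of (d) and of Theorem \ref{Main2}. Q.E.D.

\subsubsection{Remarks}

$\bullet$ The set (\ref{orbit}) is not a single point. For $r\in{\bf R}$, let
\begin{equation}\label{example}
g_r=2\beta\,O_r,\qquad
O_r=\begin{pmatrix}\cosh r& i\sinh r&0\\ -i\sinh r&\cosh r&0\\ 0&0&1\end{pmatrix}.
\end{equation}
Then $O_r\in SO(3,\C)$ and $O_r=O_{r/2}^*O_{r/2}$, so each $g_r$ is a stationary metric on $SL(2,\C)$. The uniqueness argument in \cite[\S3.3.4]{PPZ3} transforms the matrix $\sum_{m,p}\overline{c^m{}_{ap}}\,c^m{}_{bp}$ as a tensor under an arbitrary change of basis. This matrix is $\Tr((\ad e_a)^*\ad e_b)$ for the metric which makes the basis orthonormal, and a non-unitary change of basis changes that metric.

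\medskip
$\bullet$ In the solvable case, (\ref{polarized}) and (\ref{qsolv}) give
\[
2\|\Omega\|\,\p_tg_{\bar12}=-g^{3\bar3}g_{\bar12}-\beta\,(g^{3\bar3})^2g_{\bar12}.
\]
The proof of instability in \cite[\S3.3.3]{PPZ3} uses this equation with the opposite sign in the first term on the right. The conclusion is unaffected, since the argument above obtains it by scaling, within the metrics with $g_{\bar12}=0$.

\medskip
$\bullet$ The four lemmas and Theorem \ref{Main1} hold for every real $\beta$. If $\beta\le0$, then $q$ is positive definite, and Lemma \ref{bivector} shows that stationary metrics exist only in the Abelian case.

\end{document}
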